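\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\Id}{\mathrm{Id}}

\title[A short proof of asymptotic greediness]{A short proof of the
asymptotic greediness of the Haar system in $L_p[0,1]$, $1<p<\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Albiac, Ansorena and Bern\'a proved that the greedy constant $C_g$ of the
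normalized Haar system in $L_p[0,1]$, $1<p<\infty$, has the order of
$p^*=\max\{p,p/(p-1)\}$. Their proof combines Burkholder's computation of
the unconditional constant of the Haar system with estimates for
bi-democratic bases. We give a short proof that assumes neither. It uses
the convexity of one function of a real variable, a geometric series and
H\"older's inequality, and it yields $p^*/16\le C_g\le 9p^*$ for real or
complex scalars.
\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}
\noindent
Let $\XX$ be a Banach space over $\FF=\RR$ or $\CC$, and let
$\BB=(\xx_j)_{j\in J}$ be a normalized basis of $\XX$ with coordinate
functionals $(\xx_j^*)_{j\in J}$. Each finite set $A\subseteq J$ determines
a \textit{coordinate projection}
$S_Af=\sum_{j\in A}\xx_j^*(f)\,\xx_j$. A finite set $G\subseteq J$ is a
\textit{greedy set} of $f\in\XX$ if $|\xx_j^*(f)|\ge|\xx_k^*(f)|$ whenever
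$j\in G$ and $k\notin G$. The \textit{greedy constant} $C_g[\BB,\XX]$ is
the least $C$ for which
\begin{equation}\label{GreedyDef}
\Vert f-S_Gf\Vert\le C\Big\Vert f-\sum_{j\in A}a_j\,\xx_j\Big\Vert
\end{equation}
holds whenever $G$ is a greedy set of $f$, $|A|=|G|\ge1$ and $a_j\in\FF$.
If it is finite, the basis is called \textit{greedy} \cite{KT}. One may
instead fix a rule for breaking ties between coefficients, as in
\cite{AAB}; our proofs apply to either definition. The only other constant
we need is the \textit{suppression unconditional constant}
\begin{equation}\label{SupDef}
K_{su}[\BB,\XX]=\sup_{0<|A|<\infty}\Vert\Id-S_A\Vert.
\end{equation}

Our subject is the Haar system $\HH^{(p)}=(h_I^{(p)})_{I\in\DDD_0}$ in
$L_p=L_p[0,1]$, $1<p<\infty$. The index set $\DDD_0$ consists of the symbol
$0$ and the dyadic subintervals of $[0,1)$. We put $h_0^{(p)}=1$. For an
interval $I$, the function $h_I^{(p)}$ equals $|I|^{-1/p}$ on the left half
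of $I$, equals $-|I|^{-1/p}$ on the right half, and vanishes elsewhere.
(The choice of signs does not affect the constants.) With
\begin{equation}\label{Exponents}
p'=\frac{p}{p-1},\qquad p^*=\max\{p,p'\},
\end{equation}
the coordinate functionals are $c_I(f)=\int f\,h_I^{(p')}$.

Temlyakov \cite{Tem} proved that $\HH^{(p)}$ is greedy. Karcher, Scheffler
and Spodarev \cite{KSS} followed the constants through his proof and
arrived at a bound that grows at least quadratically in $p^*$. The correct
order, $C_g[\HH^{(p)},L_p]\approx p^*$, was found by Albiac, Ansorena and
Bern\'a \cite[Theorem~1.3]{AAB}. Recently it was shown that an equivalent
norm makes the greedy constant equal to $1$ \cite{AABB}; here we keep the
usual norm.

The only proof of the linear estimate that we know is the one in
\cite{AAB}. It bounds the greedy constant of a general basis in terms of
its unconditional and bi-democracy constants (see \cite{DKKT} for the
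latter notion), and then estimates the fundamental functions of
$\HH^{(p)}$ and its dual. Its deepest step is quoted: it is Burkholder's
theorem \cite{Bur84,Bur88} that the supremum of the norms of the sign
changes of the Haar system in $L_p$ is $p^*-1$. The lower bound comes from
the sharpness of this constant or, alternatively, from a computation of
norms that bounds the democracy constant from below. For that half of the
result, one bounded test function is enough.

\begin{proposition}\label{Lower}
For $1<p<\infty$,
\[
C_g[\HH^{(p)},L_p]\ge K_{su}[\HH^{(p)},L_p]\ge \frac{p^*}{16}.
\]
\end{proposition}

The purpose of this note is to prove the whole theorem directly, in the
following explicit form.

\begin{theorem}\label{Main}
For $1<p<\infty$, and for real or complex scalars,
\[
\frac{p^*}{16}\le C_g[\HH^{(p)},L_p]\le 9p^*.
\]
\end{theorem}

The main saving comes from estimating a function's two complementary
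projections together, through their pointwise maximum. The inequality
below follows from Burkholder's theorem, but it is easier to prove. Its
two sides are exactly what H\"older's inequality extracts from Burkholder's
special function. So the majorization step of his proof disappears, and
what is left to check is the convexity of a function of one variable, by
the same computation for all $p$.

\begin{theorem}\label{MaxIneq}
Let $1<p<\infty$. If $f\in L_p$ is real-valued and $A\subseteq\DDD_0$ is
finite, then
\[
\big\Vert\max\{|S_Af|,\,|f-S_Af|\}\big\Vert_p\le\frac{p^*}{2}\Vert f\Vert_p.
\]
Consequently, $K_{su}[\HH^{(p)},L_p]\le p^*$ over either field.
\end{theorem}

A second saving comes from working with sums of absolute values of Haar
functions. A single estimate for these sums, used once for $p$ and once for
$p'$, takes the place of the fundamental functions, of the democracy
constants and of the inequalities relating them.

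The underlying ideas are not ours. The special function and the use of
separate convexity are Burkholder's (see Remark~\ref{Credit}). The
geometric series in Proposition~\ref{Upper} is Temlyakov's \cite{Tem}. The
splitting \eqref{Split}, and the way the dual system is applied to it, come
from \cite[Theorem~2.3]{AAB}. The test function behind
Proposition~\ref{Lower} is a dual form of the classical example showing
that the Haar system is conditional in $L_1$. Our contribution is to reduce
these ingredients to a short proof that depends on none of the results
cited.

We prove Theorem~\ref{MaxIneq} in Section~\ref{ConvexSection}, and
Proposition~\ref{Lower} and Theorem~\ref{Main} in
Section~\ref{HaarSection}. We take for granted only H\"older's inequality,
the duality between $L_p$ and $L_{p'}$, and the density in $L_p$ of the
dyadic step functions, which form the linear span of the Haar system.
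Integrals are over $[0,1)$, and $\alpha_p\approx\beta_p$ means that
$\alpha_p/\beta_p$ lies between two positive absolute constants.

\section{An estimate for the coordinate projections using separate
convexity}\label{ConvexSection}
\noindent
For real $a$ and $b$, set
\begin{equation}\label{PhiDef}
\Phi(a,b)=M^{p-1}|a+b|-\frac{2}{p^*}M^p,\qquad\text{where }
M=\max\{|a|,|b|\}.
\end{equation}

\begin{lemma}\label{Convex}
The function $\Phi$ is convex in each variable and nonnegative on the
coordinate axes.
\end{lemma}

\begin{proof}
By symmetry it suffices to fix $b$. Put $\gamma=1-2/p^*=|p-2|/p$. The
function $\Phi(a,0)=\gamma|a|^p$ is nonnegative and convex. If $b\ne0$,
then $\Phi(a,b)=|b|^p\varphi(a/b)$, where $\varphi$ is the continuous
function
\[
\varphi(s)=\Phi(s,1)=
\begin{cases}
\gamma+s & \text{if } |s|\le1,\\
\gamma|s|^p+s|s|^{p-2} & \text{if } |s|\ge1.
\end{cases}
\]
On $(-1,1)$ we have $\varphi'=1$. For $|s|>1$,
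\begin{align*}
\varphi'(s)&=|s|^{p-2}\big(|p-2|\,s+p-1\big),\\
\varphi''(s)&=(p-1)|s|^{p-2}\Big(|p-2|+\frac{p-2}{s}\Big)\ge0.
\end{align*}
The one-sided limits at the two junctions satisfy
\[
\varphi'(-1^-)=p-1-|p-2|\le 1\le p-1+|p-2|=\varphi'(1^+).
\]
Hence $\varphi'$ is nondecreasing, and $\varphi$ is convex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MaxIneq}]
By density we may assume that $f$ has a finite Haar expansion. Build
$u=S_Af$ and $v=f-S_Af$ by adding the terms of this expansion one at a
time: first the constant term, then the others by nonincreasing length of
the interval. Each term goes to just one of the two sums.

After the first step one sum is zero, so $\int\Phi(u,v)\ge0$ at that stage.
When a multiple of $h_I^{(p)}$ is added, the two current sums have constant
values $a$ and $b$ on $I$. One of these values is moved by some amount $d$
on the left half of $I$ and by $-d$ on the right half, and nothing changes
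outside $I$. The mean of $\Phi$ over $I$ therefore passes from $\Phi(a,b)$
to
\[
\frac{\Phi(a+d,b)+\Phi(a-d,b)}{2}\qquad\text{or}\qquad
\frac{\Phi(a,b+d)+\Phi(a,b-d)}{2}.
\]
By Lemma~\ref{Convex} it does not decrease, so $\int\Phi(u,v)\ge0$ at the
end as well. With $M=\max\{|u|,|v|\}$, this and H\"older's inequality give
\[
\frac{2}{p^*}\Vert M\Vert_p^p\le\int M^{p-1}|f|
\le\Vert M\Vert_p^{p-1}\Vert f\Vert_p,
\]
which is the required inequality. Applying it to the real and imaginary
parts of a complex-valued $f$, we get
$\Vert f-S_Af\Vert_p\le p^*\Vert f\Vert_p$.
\end{proof}

\begin{remark}\label{Credit}
Burkholder's function \cite{Bur88} (see also the survey \cite{Ban}) is
\[
U(x,y)=p(1-1/p^*)^{p-1}\big(|y|-(p^*-1)|x|\big)(|x|+|y|)^{p-1},
\]
and $\Phi(a,b)$ is a negative constant multiple of $U(a+b,a-b)$. His proof
needs the majorization $|y|^p-(p^*-1)^p|x|^p\le U(x,y)$ and the concavity
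of $t\mapsto U(x+th,y+tk)$ for $|k|\le|h|$. We have used only the real case
$k=\pm h$ of the second property, which is the convexity in
Lemma~\ref{Convex}. The best constant for projections in real $L_p$ was
determined by Choi \cite{Choi}.
\end{remark}

\section{Lower and upper estimates for the Haar system}\label{HaarSection}
\noindent
We deal first with the lower bound.

\begin{proof}[Proof of Proposition~\ref{Lower}]
Let $g\ne0$, let $A$ be finite and nonempty, and put
$f=g+3\Vert g\Vert_p\sum_{I\in A}h_I^{(p)}$. Since
$|c_I(g)|\le\Vert g\Vert_p$ for all $I$, the only greedy set of $f$ with
$|A|$ elements is $A$. By \eqref{GreedyDef},
\[
\Vert g-S_Ag\Vert_p=\Vert f-S_Af\Vert_p\le C_g\Vert g\Vert_p.
\]
Thus $C_g\ge K_{su}$.

The operator $S_A$ does not depend on $p$, and
$\int(S_Af)\,g=\int f\,(S_Ag)$. So $\Id-S_A$ has the same norm on $L_p$ as
on $L_{p'}$, and we may assume that $p=p^*$. Let $I_j=[0,2^{-j})$ and
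$w_j=2^{-j/p}h_{I_j}^{(p)}$ for $j\ge0$. Choose an integer $m$ with
$p/2\le m\le p$, and set
\[
g=\sum_{j=0}^{2m-1}(-1)^jw_j,\qquad A=\{I_1,I_3,\dots,I_{2m-1}\}.
\]
For $0<x<1$, the sequence $(w_j(x))_{j\ge0}$ consists of a string of ones
(possibly empty), a single $-1$, and then zeros. Hence
$\Vert g\Vert_p\le2$. On the other hand,
$g-S_Ag=w_0+w_2+\dots+w_{2m-2}$ equals $m$ on $I_{2m}$, so that
\[
\Vert g-S_Ag\Vert_p\ge m\,4^{-m/p}\ge\frac p8\ge\frac{p}{16}\Vert g\Vert_p.
\qedhere
\]
\end{proof}

The upper bound needs one more inequality.

\begin{proposition}\label{Upper}
If $1<p<\infty$ and $A\subseteq\DDD_0$ is finite, then
\[
\Big\Vert\sum_{I\in A}|h_I^{(p)}|\Big\Vert_p\le 2p\,|A|^{1/p}.
\]
\end{proposition}

\begin{proof}
Fix a point at which the sum is nonzero, and let $2^{N/p}$ be its largest
term there. The nonzero terms indexed by intervals are distinct numbers
$2^{n/p}$ with $0\le n\le N$, and the index $0$ contributes at most
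$1\le\sum_{n<0}2^{n/p}$. At this point, therefore,
\[
\sum_{I\in A}|h_I^{(p)}|\le\sum_{n=-\infty}^N2^{n/p}
=\frac{2^{N/p}}{1-2^{-1/p}}
\le 2p\Big(\sum_{I\in A}|h_I^{(p)}|^p\Big)^{1/p},
\]
where we used that $2^{-s}\le1-s/2$ for $0\le s\le1$. Now raise to the
power $p$ and integrate.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{Main}]
Only the upper bound remains. Let $G$ be a greedy set of $f$, let
$|A|=|G|\ge1$, and put $g=f-\sum_{I\in A}a_Ih_I^{(p)}$. The functions $f$
and $g$ have the same coefficients outside $A$, so
\begin{equation}\label{Split}
f-S_Gf=(g-S_{A\cup G}\,g)+S_{A\setminus G}f.
\end{equation}
By Theorem~\ref{MaxIneq}, the first summand has norm at most
$p^*\Vert g\Vert_p$. For the second, we may assume that
$r=|A\setminus G|=|G\setminus A|$ is positive. Let
$t=\min_{I\in G}|c_I(f)|$. Then $|c_I(f)|\le t$ on $A\setminus G$, and
$|c_I(g)|=|c_I(f)|\ge t$ on $G\setminus A$. Proposition~\ref{Upper},
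applied to $p$ and to $p'$, gives
\begin{gather*}
\Vert S_{A\setminus G}f\Vert_p
\le t\,\Big\Vert\sum_{I\in A\setminus G}|h_I^{(p)}|\Big\Vert_p
\le 2p\,t\,r^{1/p},\\
t\,r\le\sum_{I\in G\setminus A}|c_I(g)|
\le\int|g|\sum_{I\in G\setminus A}|h_I^{(p')}|
\le 2p'\,r^{1/p'}\Vert g\Vert_p.
\end{gather*}
The second line says that $t\,r^{1/p}\le2p'\Vert g\Vert_p$. Since
$pp'\le2p^*$, we conclude that
\[
\Vert f-S_Gf\Vert_p\le(p^*+4pp')\Vert g\Vert_p\le 9p^*\Vert g\Vert_p.
\qedhere
\]
\end{proof}

The order of growth of the unconditional constant, which is an input in
\cite{AAB}, has been obtained along the way.

\begin{corollary}
$K_{su}[\HH^{(p)},L_p]\approx p^*$ for $1<p<\infty$.
\end{corollary}

\begin{proof}
The two bounds are in Proposition~\ref{Lower} and Theorem~\ref{MaxIneq}.
\end{proof}

\section*{Annex: The constants used in this note}

\begin{center}
\begin{tabular}{c l c}\hline
\textbf{Symbol} & \textbf{Meaning} & \textbf{Defined in}\\ \hline
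$C_g$ & Greedy constant & \eqref{GreedyDef}\\
$K_{su}$ & Suppression unconditional constant & \eqref{SupDef}\\
$p'$, $p^*$ & Conjugate exponent; the larger of $p$ and $p'$
& \eqref{Exponents}\\ \hline
\end{tabular}
\end{center}

\end{document}
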